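\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\J}{\mathbf J}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Explicit Hamiltonian Tubes For Arbitrary Lie Groups,\\ And An Obstruction}
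\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodr\'iguez-Olmos and Teixid\'o-Rom\'an constructed the Hamiltonian tube of a proper cotangent-lifted action from the flow of a nonlinear differential equation, which they solved for $SO(3)$ and $SL(2,\R)$. For an arbitrary Lie group we replace this flow by algebraic functions and exponentials. This is done for the whole tube around the points of a dense open set and around all points with momentum outside a null set, and along the momentum level around every point. We then prove that the exceptions cannot all be removed. There is a nilpotent group of dimension $92$ and a point of its cotangent bundle around which no Hamiltonian tube can be obtained by algebraic operations, quadratures and the solution of linear differential equations, iterated any finite number of times.

\medskip\noindent MSC 2020: 53D20; 37J39; 12H05
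\end{abstract}

\tableofcontents

\section{Introduction}

Near an orbit of a proper Hamiltonian action, the symplectic form and the momentum map have a normal form, due to Marle, Guillemin and Sternberg \cite{Ma,GS,BL}. The change of coordinates is called a Hamiltonian tube. Its existence is proved by a deformation argument, whereas computations near a relative equilibrium call for the map itself.

For a cotangent-lifted action of a Lie group $G$, Theorem 5.6 of \cite{RT} expresses the tube around a point of momentum $\mu$ in terms of a $G$-valued function $E$ and a finite system of equations. The function $E$ comes from a nonlinear Moser equation. The statement one would like is that $E$ has a closed form for every $G$ and every $\mu$. In this paper we prove it in the following cases, with no hypothesis on the group or on the proper action (Theorem \ref{thm:main}).
\begin{itemize}
\item Around \emph{every} point there is a tube for which $E$ is elementary on the momentum level. This is the part of the tube that describes the singular reduced space.
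\item The whole function $E$ can be taken elementary around every point of a dense open subset of $T^*Q$, and around every point whose momentum lies outside a null set.
\end{itemize}
Here elementary means composed of algebraic functions and matrix exponentials. For non-free actions the finite system of equations remains, as in \cite{RT}.

We also prove that the unrestricted statement is false, even for free actions and for a much wider notion of closed form (Theorem \ref{thm:nogo}). For a certain nilpotent group, no tube around a certain point of $T^*G$ can be built from algebraic functions and solutions of linear differential systems, where each system may have coefficients built in earlier steps. This excludes Liouvillian functions, Bessel and hypergeometric functions and their compositions. The Lambert function, which occurs in the $SL(2,\R)$ formula of \cite{RT}, is excluded as well. The result applies to all tubes, and not only to those produced by Moser's method. We do not decide whether abelian functions, or arbitrary inverse functions, could help in this example.

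Schmah \cite{Sc} gave an explicit tube when $G_\mu=G$. Schmah and Stoica \cite{SS} treated free actions of $SO(3)$ and expressed the expectation that no construction works for all groups. Theorem \ref{thm:nogo} is a precise form of that expectation. Darboux coordinates on coadjoint orbits have been obtained from polarizations, for instance in \cite{Pe,Sh}. We need them to be real and equivariant, and an invariant real polarization need not exist.

Several of our tools are adapted from other subjects. The induction over ideals is that of the orbit method \cite{Di}, and the step at nilpotent elements follows the pattern of Whittaker reduction \cite{GG}. The use of a loop factorization comes from integrable systems \cite{RS}, as does the evaluation of a symplectic potential at the poles of a Lax matrix \cite{KP}. Lemma \ref{lem:lattice} is a version of the Turrittin--Levelt splitting \cite{PS}. Lemma \ref{lem:wild} uses the method of Casale and Weil \cite{CW}, who studied higher variational equations along an Airy solution.

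The paper is organized as follows. Section \ref{sec:prelim} fixes notation and the two classes of functions. Section \ref{sec:gtubes} constructs $E$, and Section \ref{sec:cot} assembles the tube. Section \ref{sec:nogo}, which is independent of those two, proves the obstruction. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hamiltonian tubes}

Manifolds are second countable, and $\Ad_g^*$ is the transpose of $\Ad_g$. For a map $E$ into $G$ put $\delta E=dE\,E^{-1}$. Then
\begin{equation}\label{eq:delta}
\delta(E_1E_2)=\delta E_1+\Ad_{E_1}\delta E_2,\qquad
\delta\exp x=\sum_{k\ge0}\frac{\ad_x^k\,dx}{(k+1)!}.
\end{equation}
On a symplectic vector space $(W,\omega_W)$ let $\theta_W=-\frac12\omega_W(w,dw)$, so that $\omega_W=-d\theta_W$. A linear symplectic action has momentum map $\la\J_W(w),\eta\ra=\theta_W(w)(\eta w)$. We write $\Omega^\mu=-\la\mu,[\cdot,\cdot]\ra$. A complement $\q$ of $\g_\mu$ is symplectic for $\Omega^\mu$, with $\theta_\q=\frac12\la\mu,[\lambda,d\lambda]\ra$.

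Let $z$ be a point of a proper Hamiltonian $G$-manifold $(M,\omega,\J)$, with $\mu=\J(z)$, $K=G_z$ and symplectic slice $N$. Choose $K$-invariant splittings $\g_\mu=\fk\oplus\m$ and $\g=\g_\mu\oplus\q$. They identify $\fk^*\oplus\m^*$ with the annihilator $\q^\circ$. The model space is $Y=G\times_K(\m^*\times N)$, with points $[g,\nu,v]$. Put $\zeta=\mu+\nu+\J_N(v)$. The form $\Omega_Y$ is induced by $-d(\la\zeta,g^{-1}dg\ra+\theta_N)$. With $\xi_i=g^{-1}\dot g_i$, its value on two vectors is
\begin{equation}\label{eq:MGS}
\la\dot\zeta_2,\xi_1\ra-\la\dot\zeta_1,\xi_2\ra+\la\zeta,[\xi_1,\xi_2]\ra+\omega_N(\dot v_1,\dot v_2).
\end{equation}
It is nondegenerate near the zero section. A \emph{Hamiltonian tube} is an equivariant open symplectic embedding $\cT$ of an invariant neighborhood of the zero section, with $\cT[e,0,0]=z$ and $\J\circ\cT=\Ad^*_{g^{-1}}\zeta$. Near $G_\mu z$, the level $\J^{-1}(\mu)$ is the image of $\{g\in G_\mu,\ \zeta=\mu\}$ \cite{BL}.

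For the left action of $G$ on $T^*G=G\times\g^*$, equivariance and the momentum condition show that every tube around $(e,\mu)$ has the form
\begin{equation}\label{eq:simple}
(g,\zeta,v)\longmapsto\big(gE(\zeta,v),\Ad^*_{E(\zeta,v)}\zeta\big).
\end{equation}

\subsection{Two classes of functions}

A real analytic germ is \emph{Nash} if it is algebraic over the rational functions, or equivalently semialgebraic \cite{BCR}. A germ is \emph{elementary} if it is a finite composition of Nash maps and matrix exponentials. Derivatives of elementary germs are elementary. A germ $E$ into $(G,e)$ is elementary if its matrix $\exp\rho(\log E)$ is elementary for every faithful finite-dimensional representation $\rho$ of $\g$.

A differential field will be a field of characteristic zero with finitely many commuting derivations $\partial_j$.

\begin{defn}\label{def:tower}
A \emph{tower} is the last field of a finite chain of differential field extensions $F\subset F'$ of the following kinds.
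\begin{itemize}
\item[(a)] $F'$ is finite over $F$.
\item[(b)] $F'$ is generated by the entries of an invertible matrix $\mathsf Y$ with $\partial_j\mathsf Y=A_j\mathsf Y$, where the $A_j$ have entries in $F$.
\item[(c)] $F'=F(w_1,\dots,w_r)$, where the $w_i$ are algebraically independent over $F$ and $\partial_jw=R_j(w)$. Here the $R_j$ are rational over $F$, and are regular and zero at $w=0$.
\end{itemize}
A map is \emph{of linear type} if, near some point of its domain, its components belong to a tower of meromorphic germs over the field of complex rational functions.
\end{defn}

Step (b) covers exponentials and primitives of closed one-forms. It also covers the substitution of a function already constructed into a solution of a linear differential equation with rational coefficients. Step (c) allows nonlinear systems that have a known particular solution. For example, the Lambert function $w$ of $f$ satisfies $dw=\frac w{1+w}\frac{df}f$. Elementary germs are of linear type: near a generic point, the exponential of a matrix is algebraic in its entries and the exponentials of its eigenvalues.

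\section{$G$-tubes}\label{sec:gtubes}

\subsection{$G$-tubes over a subspace}

Let $K\subset G_\mu$ be compact, acting on $G$ by conjugation, and let $\q$ be an invariant complement of $\g_\mu$.

\begin{defn}
Let $L\subset\q^\circ$ be an invariant subspace. A \emph{$G$-tube over $L$} is an equivariant germ $E:(\mu+L)\times\q\to G$ with $E(\mu,0)=e$ and $\partial_\lambda E(\mu,0)\dot\lambda\equiv\dot\lambda$ modulo $\g_\mu$, such that the one-form
$\la\zeta,\delta E\ra-\theta_\q$
is closed.
\end{defn}

For $L=\q^\circ$, closedness says that \eqref{eq:simple} is symplectic. Such $G$-tubes exist for all $G,\mu,K,\q$, by Moser's method \cite[Proposition 4.3]{RT}.

\begin{lem}\label{lem:extend}
Every $G$-tube $E_0$ over $0$ is the restriction of a $G$-tube over $\q^\circ$.
\end{lem}

\begin{proof}
Let $E_1$ be any $G$-tube over $\q^\circ$. Both $E_0$ and $E_1(\mu,\cdot)$ induce equivariant Darboux charts of $G_\mu\backslash G$. After composing $E_1$ with an equivariant symplectomorphism germ of $\q$, we may assume that $E_0(\lambda)=\exp(\kappa(\lambda))E_1(\mu,\lambda)$, where $\kappa:(\q,0)\to(\g_\mu,0)$ is equivariant.

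The function $\la\zeta-\mu,\kappa(\lambda)\ra$ on the model $G\times(\mu+\q^\circ)\times\q$ is invariant under $G$ and $K$. By \eqref{eq:MGS}, its Hamiltonian flow at time one restricts on $\zeta=\mu$ to $(g,\lambda)\mapsto(g\exp\kappa(\lambda),\lambda)$. Compose the tube defined by $E_1$ with this flow.
\end{proof}

\subsection{Splitting off an involution}

In this subsection $\g$ is semisimple and is identified with $\g^*$ by the Killing form. An automorphism $\sigma$ is \emph{adapted} to $\mu$ if $\sigma=\chi(\ad_\mu)$, where $\chi$ is locally constant near the spectrum of $\ad_\mu$, takes the values $\pm1$, and satisfies $\chi(0)=1$. Let $\g^\pm$ be the eigenspaces of $\sigma$. Then $\g_\mu\subset\g^+$, and $\ad_\mu$ is invertible on $\g^-$.

\begin{lem}\label{lem:inv}
There are Nash germs $E^-$ and $f^-$ on $\g^+\times\g^-$ at $(\mu,0)$, with values in $G$ and $\R$, such that $E^-(\zeta,0)=e$ and
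\[
\la\zeta,\delta E^-\ra=\tfrac12\la\mu,[\lambda,d\lambda]\ra+df^-.
\]
They are equivariant under the automorphisms that fix $\mu$. If the matrix algebra $\g$, the element $\mu$ and $\sigma$ are Nash functions of parameters, then $E^-$ and $f^-$ are jointly Nash.
\end{lem}

\begin{proof}
\emph{Construction.} For $\eta$ near $\mu$ there is a unique small $y(\eta)\in\g^-$ with $\Ad_{\exp(-y)}\eta\in\g^+$. It satisfies $y(\sigma\eta)=-y(\eta)$. Put
\[
\eta(t)=\mu+\frac{2-t-t^{-1}}4(\zeta-\mu)+\frac{t-t^{-1}}4[\mu,\lambda],\qquad\text{so that}\quad\eta(1/t)=\sigma\eta(t).
\]
Consider the Banach Lie algebra of Laurent series $\sum x_kt^k$ with $x_k\in\g$ and norm $\sum|x_k|2^{|k|}$. The map $x\mapsto\log(e^{x(t)}e^{-x(1/t)})$ sends small power series with $x(1)=0$ to series that are odd under $t\mapsto1/t$. Its derivative at $0$ is an isomorphism between these two spaces. Hence there is a unique small power series $x$ such that $\gamma=\exp x$ satisfies
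\begin{equation}\label{eq:RH}
\gamma(t)=\exp\big(2y(\eta(t))\big)\,\gamma(1/t),\qquad\gamma(1)=e.
\end{equation}
It depends analytically on all the data. Put $E^-=\gamma(-1)$. Uniqueness gives equivariance and $E^-(\zeta,0)=e$.

\emph{The identity.} Let $\Psi(t)=\la\eta(t),\delta\gamma(t)\ra$, the differential being taken in $(\zeta,\lambda)$. Put $u=\exp y$ and $U=u^{-1}\gamma$. Then $U(1/t)=U(t)$ by \eqref{eq:RH}, and
\[
\Psi=\la\eta,\delta u\ra+\la\Ad_u^{-1}\eta,\delta U\ra.
\]
Replacing $t$ by $1/t$ applies $\sigma$ to $\eta$, to $y$ and to $\Ad_u^{-1}\eta$, and the last of these is fixed by $\sigma$. So $\Psi(1/t)=\Psi(t)$. Moreover, $\Psi$ contains no power below $t^{-1}$ and vanishes at $t=1$. Therefore
\[
\Psi(t)=\frac{2-t-t^{-1}}4\,\Psi(-1)=\frac{2-t-t^{-1}}4\la\zeta,\delta E^-\ra.
\]
Set $t=e^\tau$. Then $\eta=\mu+\frac\tau2[\mu,\lambda]+O(\tau^2)$ and $y=-\frac\tau2\lambda+O(\tau^2)$. By \eqref{eq:RH}, $x=-\frac\tau2\lambda+\tau^2\xi+O(\tau^3)$ for some $\xi(\zeta,\lambda)$. The coefficients of $\tau^2$ in the last display give
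\[
d\la\mu,\xi\ra-\tfrac18\la\mu,[\lambda,d\lambda]\ra=-\tfrac14\la\zeta,\delta E^-\ra.
\]
This is the identity, with $f^-=-4\la\mu,\xi\ra$.

\emph{Algebraicity.} For $\eta^+\in\g^+\otimes\C$ near $\mu$ we have $\chi(\ad_{\eta^+})=\sigma$. Hence $\chi(\ad_\eta)=\Ad_u\sigma\Ad_u^{-1}=\Ad_u^2\sigma$, and near the unit circle
\begin{equation}\label{eq:RH2}
\Ad_{\gamma(t)}=\chi(\ad_{\eta(t)})\,\sigma\,\Ad_{\gamma(1/t)}.
\end{equation}
Fix all variables except $t$. The spectral projectors $\Pi_i$ of $\ad_{\eta(t)}$ are meromorphic on a compact Riemann surface covering the $t$-sphere. The matrix $\Pi_i\Ad_{\gamma(t)}$ is meromorphic over $|t|<2$, and $\Pi_i\sigma\Ad_{\gamma(1/t)}$ is meromorphic over $|t|>\frac12$, including infinity. By \eqref{eq:RH2} they agree up to sign over the unit circle. So the squares of their entries extend meromorphically to the whole surface. Thus $\Ad_\gamma=\sum\Pi_i\Ad_\gamma$ is algebraic in $t$.

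Let $G_\C$ be the connected matrix group with Lie algebra $\g\otimes\C$. It is algebraic and $\Ad$ has finite kernel on it, so $\gamma$ is algebraic in $t$. The group $G_\C$ consists of the products of a bounded number of exponentials of nilpotent elements of $\g\otimes\C$. It therefore depends semialgebraically on the parameters.

The map $\gamma$ is the only continuous map from the closed disc to $G_\C$ that is holomorphic inside, equals $e$ at $1$ and satisfies \eqref{eq:RH2} on the circle. Indeed, for a second solution $\gamma'$, the matrix $\Ad_\gamma^{-1}\Ad_{\gamma'}$ extends holomorphically to the sphere by $t\mapsto1/t$, so it is constant.

Now the graph of $\gamma$ belongs to one of countably many semialgebraic families of sets. Within each family, being the graph of a solution of the problem just stated is a semialgebraic condition, by the Tarski--Seidenberg theorem. So the space of all variables other than $t$ is covered by countably many semialgebraic sets on which $E^-$ and $f^-$ are semialgebraic. One of these sets has an interior point. Being analytic, $E^-$ and $f^-$ are Nash.
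\end{proof}

\subsection{Elementary $G$-tubes at a fixed momentum}

Let now $\g$ be any Lie algebra and $K$ a compact group of automorphisms fixing $\mu$. A \emph{chart} consists of a symplectic representation $W$ of $K$ of dimension $\dim\g/\g_\mu$, an equivariant germ $E:(W,0)\to(G,e)$, and a germ $f:(W,0)\to(\R,0)$, such that
\[
\la\mu,\delta E\ra=\theta_W+df.
\]
Differentiating at $0$ shows that $dE$ induces a symplectic isomorphism $W\to\g/\g_\mu\cong\q$. Under this identification a chart is a $G$-tube over $0$.

\begin{prop}\label{prop:chart}
For all $\g$, $\mu$ and $K$ there is a chart with $E$ and $f$ elementary.
\end{prop}

\begin{proof}
We use induction on $\dim\g$, the case $\g_\mu=\g$ being trivial. All complements will be $K$-invariant, and $\perp$ refers to $\Omega^\mu$. For a proper invariant subalgebra $\fb$, let $(W',E',f')$ be an elementary chart at $\mu|_\fb$. If $\fa$ is an ideal, then $\fa^\perp$ is a subalgebra, namely the stabilizer of $\mu|_\fa$.

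Suppose first that the radical of $\g$ is not contained in $\g_\mu$. Let $\fa$ be the last term of its derived series that is not contained in $\g_\mu$. Then $[\fa,\fa]\subset\g_\mu$, and the Jacobi identity shows that $\fa_0=\fa\cap\fa^\perp$ is an ideal of $\g$.

\emph{Case 1: $\fa_0\subset\g_\mu$.} Write $\fa=\fa_0\oplus\mathfrak v$ and $\fb=\fa^\perp$. Then $\mathfrak v\neq0$ is symplectic and $\g=\fb\oplus\mathfrak v$. On $W'\times\mathfrak v$ put $E=E'\exp v$. Since $E'$ fixes $\mu|_\fa$, formulas \eqref{eq:delta} give
\[
\la\mu,\delta E\ra=\la\mu,\delta E'\ra+d\la\mu,v\ra+\tfrac12\la\mu,[v,dv]\ra.
\]

\emph{Case 2: $\fa_0\not\subset\g_\mu$.} Put $\fb=\fa_0^\perp\supset\fa_0$. The stabilizer of $\mu|_\fb$ in $\fb$ is $\fa_0+\g_\mu$. Write $\fa_0=(\fa_0\cap\g_\mu)\oplus\mathfrak x$ and $\g=\fb\oplus\mathfrak y$. The form $\Omega^\mu$ pairs $\mathfrak x$ and $\mathfrak y$ perfectly.

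On $W'\times\mathfrak y\times\mathfrak y^*$, with last coordinates $(y,\beta)$, put $E=R\exp y$ with $R=\exp(x)E'$. Here $x\in\mathfrak x$ is determined by the following equality of one-forms on $\mathfrak y$:
\begin{equation}\label{eq:x}
\la\Ad_R^*\mu,\delta\exp y\ra=\la\mu+\beta,dy\ra.
\end{equation}
Since $\Ad^*_{\exp x}\mu=\mu+\ad_x^*\mu$, this is a linear system for $x$. At the origin its matrix is the above pairing and its solution is $x=0$. As $\ad_x^*\mu$ vanishes on $\fb$, we get
\[
\la\mu,\delta E\ra=d\la\mu,x+y\ra+\la\mu,\delta E'\ra+\la\beta,dy\ra.
\]
Finally, $\la\beta,dy\ra=\theta_{T^*\mathfrak y}+\frac12d\la\beta,y\ra$.

If the radical is nonzero and is contained in $\g_\mu$, a chart for a $K$-invariant Levi factor, which exists by \cite{Mo}, is a chart for $\g$. So we may now assume that $\g$ is semisimple.

\emph{Case 3: $\mu$ is nilpotent.} The neutral elements of the $\mathfrak{sl}_2$-triples through $\mu$ form an affine space, and each of them determines its triple \cite{Ko}. So $K$ fixes a triple $(\mu,h,\bar\mu)$. Grade $\g$ by $\ad_h$, with $\mu\in\g_2$, and put
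\[
\mathfrak x=\g_{\le-2},\qquad\mathfrak v=\g_{-1},\qquad\mathfrak y=[\bar\mu,\g]\cap\g_{\ge0}.
\]
Their sum $[\bar\mu,\g]$ is a complement of $\g_\mu$. The form $\Omega^\mu$ pairs the degrees $i$ and $-2-i$, so $\mathfrak v$ is symplectic and $\mathfrak x$ is dual to $\mathfrak y$.

On $\mathfrak v\times\mathfrak y\times\mathfrak y^*$ put $E=R\exp y$ with $R=\exp(x+v)$, where $x$ is again determined by \eqref{eq:x}. This system is now polynomial in $x$, with invertible Jacobian at the origin. So $x$ is a Nash function of its coefficients, which are elementary. By degrees, $\la\mu,\delta R\ra=d\la\mu,x\ra+\frac12\la\mu,[v,dv]\ra$, and we conclude as in Case 2.

\emph{Case 4: $\mu$ is not nilpotent.} The eigenvalues of $\ad_\mu$ generate a nonzero free abelian group. Complex conjugation acts as an involution on the $\mathbb F_2$-vector space of its $\pm1$-valued characters, so it fixes a nontrivial character $\chi$. Then $\sigma=\chi(\ad_\mu)$ is a real automorphism, adapted to $\mu$ and different from the identity. Take $\fb=\g^+$ and
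\[
E=E'\cdot E^-(\Ad_{E'}^{-1}\mu,\lambda),\qquad\lambda\in\g^-.
\]
This is a chart by \eqref{eq:delta} and Lemma \ref{lem:inv}.

In every case $E$ is equivariant, and both $E$ and the primitive $f$ are elementary.
\end{proof}

\subsection{Varying the momentum}

\begin{prop}\label{prop:generic}
Let $K\subset G$ be compact and let $P$ be a linear subspace of $(\g^*)^K$. There is a dense open semialgebraic set $P_0\subset P$ with the following property. For every $\mu\in P_0$ and every invariant complement $\q$ of $\g_\mu$, there is an elementary $G$-tube over $L=P\cap\q^\circ$.
\end{prop}

\begin{proof}
The construction in Proposition \ref{prop:chart} has at most $\dim\g$ steps. It involves finitely many choices of subspaces, triples and adapted involutions, subject to semialgebraic conditions. So these choices can be made semialgebraically in $\zeta\in P$. On a dense open semialgebraic set $P_0$, all dimensions and cases are then locally constant and the choices are Nash \cite{BCR}. The formulas of that proof, with the last assertion of Lemma \ref{lem:inv}, give charts that are jointly elementary in $\zeta$ and the chart variable.

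Fix $\mu\in P_0$ and let $\zeta\in\mu+L$ be near $\mu$. Then $\q$ is a complement of $\g_\zeta$, and we may regard the chart at $\zeta$ as defined on $(\q,\Omega^\zeta)$. Write $\Omega^\zeta=\Omega^\mu(A_\zeta\,\cdot,\cdot)$ on $\q$. The operator $A_\zeta$ is equivariant, close to the identity and self-adjoint for $\Omega^\mu$. So the Nash operator $A_\zeta^{-1/2}$ identifies $(\q,\Omega^\mu)$ with $(\q,\Omega^\zeta)$. We obtain elementary germs $E_0(\zeta,\lambda)$ and $f(\zeta,\lambda)$ with
\[
\la\zeta,\delta E_0\ra=\theta_\q+df+\la d\zeta,h\ra.
\]
Here $h$ takes values in $L^*$. It is elementary and $K$-invariant, and it vanishes for $\lambda=0$.

The restriction map $\g_\zeta\to L^*$ is onto, and $K$ acts trivially on $L$. Hence we may lift $h$ to $\g_\zeta^K$ by a linear section that is Nash in $\zeta$. Put $E=\exp(h)E_0$. Since $h\in\g_\zeta$, formulas \eqref{eq:delta} give
\[
\la\zeta,\delta E\ra=\la\zeta,dh\ra+\la\zeta,\delta E_0\ra=\theta_\q+d\big(f+\la\zeta,h\ra\big).\qedhere
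\]
\end{proof}

\section{Cotangent bundle Hamiltonian tubes}\label{sec:cot}

\subsection{The formula}

Let $G$ act properly on $Q$, and let $z\in T^*Q$. As in \cite{Sc,RT}, we use Palais' theorem to replace $Q$ by $G\times_HS$, where $H$ is compact and $S$ is a representation of $H$. Write $\la a\diamond b,\eta\ra=\la b,\eta a\ra$ for $a\in S$, $b\in S^*$ and $\eta\in\h$. Cotangent reduction gives a principal $H$-bundle
\[
\varphi:\{(g,\xi,a,b)\in G\times\g^*\times S\times S^*:\ \xi|_\h=a\diamond b\}\longrightarrow T^*Q,
\]
which pulls the canonical one-form back to $\la\xi,g^{-1}dg\ra+\la b,da\ra$. We have $z=\varphi(e,\mu,0,\alpha)$ with $\mu|_\h=0$, and $K=G_z=H_\mu\cap H_\alpha$.

Let $W=\q\times T^*S$, with points $(\lambda,a,\beta)$. Define $\iota:\h\to W$ by $\iota(\eta)=(-\eta_\q,0,\eta\alpha)$, where $\eta_\q$ is the component of $\eta$ in $\q$. Its kernel is $\fk$, and its image is isotropic because $\mu|_\h=0$. Choose an invariant splitting
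\[
W=N\oplus\iota(\h)\oplus I,
\]
with $N$ symplectic and orthogonal to the other two summands, and $I$ isotropic. For $\nu\in\m^*$, $v\in N$ and $u\in I$, put $\zeta=\mu+\nu+\J_N(v)$ and $(\lambda,a,\beta)=v+u$.

The next proposition combines the restricted tube and the $\Gamma$ map of \cite{RT} in one step.

\begin{prop}\label{prop:assemble}
Let $E$ be a $G$-tube over a subspace $L$ that contains $\nu+\J_N(v)$ for all $\nu$ and $v$. Then the equation
\begin{equation}\label{eq:u}
\big(\Ad^*_{E(\zeta,\lambda)}\zeta\big)\big|_\h=a\diamond(\alpha+\beta)
\end{equation}
has a unique small solution $u=u(\nu,v)$, and
\begin{equation}\label{eq:tube}
\cT[g,\nu,v]=\varphi\big(gE(\zeta,\lambda),\ \Ad^*_{E(\zeta,\lambda)}\zeta,\ a,\ \alpha+\beta\big)
\end{equation}
is a Hamiltonian tube around $z$.
\end{prop}

\begin{proof}
The form $\la\zeta,\delta E\ra-\theta_\q$ is closed and $K$-invariant. Its contraction with $\eta\in\fk$ is therefore constant, and it vanishes at the fixed point. This gives $(\zeta-\Ad_E^*\zeta)|_\fk=\J_\q(\lambda)$.

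Let $C$ be the right side of \eqref{eq:u} minus the left side. As $K$ fixes $\alpha$, we obtain
\[
C|_\fk=\J_W(v+u)-\zeta|_\fk=\J_N(v)-\J_N(v)=0.
\]
So $C$ takes values in $(\h/\fk)^*$. Its derivative in $u$ at the origin is $u\mapsto\omega_W(\iota(\cdot),u)$, which is an isomorphism from $I$ onto that space. The solution $u$ therefore exists and is equivariant, and $\cT$ is well defined and $G$-equivariant.

The pull-back of the canonical one-form is
\[
\la\zeta,g^{-1}dg\ra+\la\zeta,\delta E\ra+\la\alpha+\beta,da\ra.
\]
Modulo closed forms, the last two terms add up to $\theta_W$ evaluated along $v+u$, which is $\theta_N$. Hence $\cT^*\omega=\Omega_Y$, and $\cT$ is an immersion near the zero section. Clearly $\J\circ\cT=\Ad^*_{g^{-1}}\zeta$.

Since $\dim N=\dim W-2\dim\h/\fk$, both $Y$ and $T^*Q$ have dimension $2(\dim\g/\h+\dim S)$. Thus $\cT$ is an equivariant local diffeomorphism between proper $G$-spaces, and it is injective on the zero section. Such a map is injective on an invariant neighborhood of the zero section. In particular, $\cT$ identifies $N$ with a symplectic slice at $z$.
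\end{proof}

\subsection{Elementary tubes}

\begin{thm}\label{thm:main}
Let $G$ be any Lie group acting properly on $Q$.
\begin{enumerate}
\item Around every $z\in T^*Q$ there is a Hamiltonian tube \eqref{eq:u}--\eqref{eq:tube} for which $E(\mu,\cdot)$ is elementary. Only $E(\mu,\cdot)$ enters on the subset $\zeta=\mu$, which parametrizes $\J^{-1}(\mu)$ near $G_\mu z$.
\item There is an invariant dense open subset of $T^*Q$ around each point of which there is a Hamiltonian tube \eqref{eq:u}--\eqref{eq:tube} with $E$ elementary.
\item There is a null set in $\g^*$ such that the conclusion of 2 holds around every point whose momentum lies outside it, whatever its isotropy group.
\end{enumerate}
For a free action, equation \eqref{eq:u} is absent.
\end{thm}

\begin{proof}
Part 1 follows from Proposition \ref{prop:chart}, Lemma \ref{lem:extend} and Proposition \ref{prop:assemble}.

For part 2, put $M=T^*Q$. The points $z$ at which $K=G_z$ acts trivially on $T_zM/\g z$ form a dense open set. Fix such a point and put $P=(\g^*)^K\cap\fk^\circ$. The image of $T_z\J$ is $\fk^\circ$, so $\J:M^K\to P$ is a submersion near $z$. The action map $G\times M^K\to M$ is also a submersion near $(e,z)$. Hence the orbits of the points of $M^K\cap\J^{-1}(P_0)$ near $z$ fill a dense open subset of a neighborhood of $z$.

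At these points the isotropy group is $K$, and it acts trivially on $\m^*\times N$. So $\J_N=0$ and $\m^*\subset P\cap\q^\circ$. Propositions \ref{prop:generic} and \ref{prop:assemble} apply.

For part 3, note that there are countably many conjugacy classes of isotropy groups. It suffices to treat one such group $K$. Put $P=(\g^*)^K$, and let $G^K$ be the centralizer of $K$. The set $P_1=G^K\cdot P_0$ has a null complement in $P$, and its points also satisfy the conclusion of Proposition \ref{prop:generic}.

The natural map $G\times_{G^K}P\to\g^*$ is a smooth map between manifolds of equal dimension. So its critical values, together with $G\cdot(P\setminus P_1)$, form a null set. Suppose that $G_z=K$ and that $\mu=\J(z)$ lies outside this set. Then $\mu\in P_1$ and $\g\cdot\mu+P=\g^*$. Thus $K$ acts trivially on $\q^\circ\cong\g^*/\g\cdot\mu$, and we have an elementary $G$-tube over $P\cap\q^\circ=\q^\circ$.
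\end{proof}

\section{A point without tubes of linear type}\label{sec:nogo}

\subsection{The group}

On three-space consider the vector field and the closed two-form
\[
Z=\partial_s+p\,\partial_y+(sy+y^2)\partial_p,\qquad
\varpi=(dy-p\,ds)\wedge\big(dp-(sy+y^2)\,ds\big).
\]
The field $Z$ describes the equation $y''=sy+y^2$ and spans the kernel of $\varpi$. On $V=\R^3\times\R^3$ put $\omega_0=\varpi_1+\varpi_2$. The kernel of $\omega_0$ is spanned by the two copies $Z_1,Z_2$ of $Z$.

Let $\cB$ be the span of $\omega_0$ and the closed two-forms on $V$ with affine coefficients. The coefficients of $\omega_0$ are quadratic, so $\cB$ is stable under the translations $B\mapsto B_x:=B(x+\cdot)$. Its dimension is $1+15+70=86$.

Let $\fa=\cB^*$. Define a bracket on $\g=V\oplus\fa$ by $[\fa,\fa]=0$ and
\[
[u,u'](B)=B(0)(u,u'),\qquad[u,f](B)=f(\partial_uB),\qquad u,u'\in V,\ f\in\fa,\ B\in\cB.
\]
The Jacobi identity holds because the derivatives $\partial_u$ commute and $dB=0$. The algebra $\g$ is nilpotent of dimension $92$. Let $G$ be its simply connected group, and $\pi:G\to V$ the quotient by $\exp\fa$. On $\fa^*=\cB$ we have $\Ad_g^*B=B_{\pi(g)}$.

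Let $\mu=(0,B_0)\in V^*\oplus\cB$, where $B_0$ is a constant symplectic form. Then $\g_\mu=\fa$.

\begin{thm}\label{thm:nogo}
Let \eqref{eq:simple} be any Hamiltonian tube around $(e,\mu)$ for the left action of $G$ on $T^*G$, for any choice of complement $\q$. Then $\pi\circ E$ is not of linear type. In particular, the tube is not elementary or Liouvillian on any open set.
\end{thm}

We will show that a tube gives a Lagrangian foliation for the generic form in $\cB$, up to a constant factor of the phase space. If the tube were of linear type, this foliation would have a limit as the form tends to $\omega_0$. The dynamics of $Z$ rules out such a limit.

Let $F$ be a differential field with twelve derivations. Regard the elements of $F^{12}$ as vector fields. For a skew matrix $\Omega$ over $F$, an \emph{$\Omega$-flag} is a chain of subspaces
\[
\cF_6\subset\cF_7\subset\dots\subset\cF_{12}=F^{12},\qquad\dim\cF_k=k,
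\]
each closed under the Lie bracket, such that $\cF_6$ is isotropic for $\Omega$.

\begin{lem}\label{lem:flag}
Suppose that $X=\pi\circ E$ is of linear type. Let $(B,x,v)$ be the generic point of $\cB\times V\times N$. Equip $\C(B,x,v)$ with the twelve partial derivatives in $x$ and $v$, so that the coordinates of $B$ are constants. Then there is a $(B+\omega_N)$-flag over a tower over $\C(B,x,v)$.
\end{lem}

\begin{proof}
Since $\q$ is a complement of $\fa$, the points of $\mu+\q^\circ$ are $\zeta(B')=(\ell(B'-B_0),B')$, for a linear map $\ell:\cB\to V^*$. For $A\in\cB$ define
\[
j_A(x,v)=(\exp x,\zeta(A_x),v)\in Y.
\]
We compute $j_A^*\Omega_Y$ from \eqref{eq:MGS}, with $\xi_i=\dot x_i+f_i$ and $f_i\in\fa$. The terms containing the $f_i$ cancel, and we find
\[
j_A^*\Omega_Y=B+\omega_N,\qquad B:=A-d\la\ell(A_x),dx\ra.
\]
The correction term has lower degree than $A$. So $A\mapsto B$ is a linear automorphism of $\cB$.

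Write $\cT\circ j_A=(g',\xi')$ and $q=\pi(g')=x+X(\zeta(A_x),v)$. The momentum of $j_A(x,v)$ restricts to $A$ on $\fa$, so $\xi'|_\fa=A_q$. On the kernel of $dq$, the form $g'^{-1}dg'$ takes values in the abelian algebra $\fa$, and $d\xi'|_\fa=0$. The canonical symplectic form vanishes on such vectors. Thus $\ker dq$ is isotropic for $B+\omega_N$.

The map $(A,x)\mapsto(A_x,x)$ is a polynomial automorphism. Pulling back a tower that contains $X$, we get a tower over $\C(B,x,v)$ that contains $q_1,\dots,q_6$. Over this field $B+\omega_N$ is nondegenerate, so $\ker dq$ has dimension exactly $6$. Put $\cF_{12-k}=\ker(dq_1,\dots,dq_k)$.
\end{proof}

\subsection{Specialization of towers}

Call a discrete valuation on a differential field \emph{small} if $|\partial_jf|\le|f|$ for all $f$ and $j$, and its residue field has characteristic zero. The residue field is then a differential field. Smallness passes to the completion. It also passes to finite extensions of the completion, since these are obtained from unramified extensions and roots of uniformizers.

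A \emph{place} from $F$ to $F'$ is a homomorphism $\cO\to F'$, defined on a valuation ring $\cO$ of $F$, whose kernel is the maximal ideal. We require that $\cO$ be stable under the derivations and that the homomorphism commute with them. Places can be composed and restricted to differential subfields.

\begin{lem}\label{lem:lattice}
Let $\K$ be complete for a small valuation. Let $\nabla_j=\partial_j-A_j$ be commuting operators on $M=\K^r$, with $\operatorname{tr}A_j=0$. After a finite extension of $\K$, the $\nabla_j$ preserve either a common lattice or a common proper nonzero subspace.
\end{lem}

\begin{proof}
Fix $\nabla=\nabla_j$, and filter $M$ by $\nabla$-stable subspaces with cyclic quotients. Each quotient has a basis $e,\nabla e,\dots,\nabla^{d-1}e$, with $\nabla^de=\sum_{i=1}^dc_i\nabla^{d-i}e$. Let $\rho$ be the maximum of $1$ and the numbers $|c_i|^{1/i}$ from all the quotients. Extend $\K$ so that it contains an element $\epsilon$ with $|\epsilon|=1/\rho$.

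Lift the vectors $\epsilon^k\nabla^ke$ to $M$, and multiply those of the successive quotients by sufficiently rapidly decreasing scalars. They then span a lattice $\mathcal L$ that is stable under $\epsilon\nabla$.

Suppose that $\rho=1$ for every $j$. Then the powers of each $\nabla_j$ are uniformly bounded. Since the $\nabla_j$ commute, the images of a lattice under all monomials in them span a common stable lattice.

Suppose instead that $\rho>1$ for some $j$. Then $\epsilon\nabla$ induces a linear operator $T$ on the reduction of $\mathcal L$. It is block triangular with companion blocks, and by the choice of $\rho$ it is not nilpotent. A change of basis $P$ alters the trace of the matrix of $\nabla$ by $\partial_j\det P/\det P$, which has absolute value at most one. So $T$ has trace zero, and hence has two distinct eigenvalues.

After an unramified extension, $T$ is the sum of two blocks with disjoint spectra. This splitting lifts to a $\nabla$-stable splitting $\mathcal L=\mathcal L'\oplus\mathcal L''$ up to the factor $\epsilon$, by successive approximation: at each order one solves a Sylvester equation for the two blocks. Let $M=M'\oplus M''$ be the corresponding splitting into $\nabla$-stable subspaces.

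The component $M'\to M''$ of any $\nabla_i$ is $\K$-linear and commutes with $\nabla$. If it were nonzero, a scalar multiple would reduce to a nonzero map intertwining the two blocks of $T$. This is impossible, so $M'$ is stable under all the $\nabla_i$.
\end{proof}

\begin{prop}\label{prop:place}
Let $\K$ have a small valuation with residue field $\Bbbk$, and let $F$ be a tower over $\K$. Then the residue map extends to a place from $F$ to a differential field that is finitely generated over $\Bbbk$.
\end{prop}

\begin{proof}
We first remove the steps of kind (b). For such a step $F_1\subset F_1(\mathsf Y)$, adjoin to $F$ a square matrix $C$ of constant indeterminates. The entries of $\mathsf YC$ are algebraically independent over $F_1$ and satisfy a homogeneous linear system. So $F_1(\mathsf YC)$ is a step of kind (c). The field $F_1(\mathsf Y,C)$ is obtained from it by adjoining constants, that is, by steps of kinds (c) and (a). The later steps keep their kind.

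We allow one further kind of step:
\begin{itemize}
\item[(d)] $F'$ is generated by the ratios $w_i/w_1$ of $r\ge2$ indeterminates with $\partial_jw=A_jw$, where the operators $\partial_j-A_j$ commute.
\end{itemize}
Subtracting $\frac1r\operatorname{tr}A_j$ from $A_j$ preserves the commutation and does not change the step.

Let $F$ be built by steps (a), (c), (d), and let $h$ be its transcendence degree over $\K$. We prove by induction on $h$, for all $\K$, that there is a place into a field built over $\Bbbk$ by such steps, of transcendence degree at most $h$.

For any differential extension $\K'$ of $\K$, the field $F$ embeds in a field built over $\K'$ with the same transcendental steps. So we may replace $\K$ by any finite extension of its completion. This settles the case $h=0$. For $h>0$ it lets us assume that the first step $\K\subset\K_1$ is transcendental, of degree $h_1$, and that for a step (d) one alternative of Lemma \ref{lem:lattice} holds over $\K$.

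Suppose that the step is of kind (d) and has a stable lattice. In a basis of that lattice the $A_j$ are integral. The Gauss valuation of $\K_1$ in the variables $w_i/w_1$ is then small, and its residue field is a step (d) over $\Bbbk$. Apply the induction hypothesis to $F$ over $\K_1$.

In the remaining cases, $\K_1$ has a small valuation that is \emph{trivial on $\K$}, and whose residue field $\K_2$ is built over $\K$ by steps (d) and has transcendence degree $h_1-1$.
\begin{itemize}
\item For a step (c), take the order of vanishing at $w=0$. The residue field is generated by the ratios of the $w_i$, and its derivations are given by the linear parts of the $R_j$.
\item For a step (d) with a stable subspace, write $w=(w',w'')$ with $\partial_jw'=A_j'w'+B_jw''$ and $\partial_jw''=A_j''w''$. Take the order of vanishing along $w''=0$. The residue field is generated by the ratios of the $w'$ and the ratios of the $w''$, with the systems $A_j'$ and $A_j''$.
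\end{itemize}
The induction hypothesis for $F$ over $\K_1$ gives a place $F\to F_2$ that is the identity on $\K$. The field $F_2$ is built over $\K_2$, hence over $\K$, and has transcendence degree at most $h-1$ over $\K$. Apply the induction hypothesis to $F_2$ over $\K$, and compose the two places.
\end{proof}

\subsection{The degenerate form has no flag}

Let $J_k$ be the variety of $k$-jets of smooth curves in the planes $s=\mathrm{const}$ of $\C^3$. It has dimension $3+k$, and $Z$ prolongs to it.

\begin{lem}\label{lem:wild}
An irreducible $Z$-invariant subvariety $\mathcal W_0\subset J_k$ that dominates $\C^3$ has dimension at least $k+1$.
\end{lem}

\begin{proof}
Let $\Gamma_k$ be the group of $k$-jets of area-preserving germs of $(\C^2,0)$, realized as a closed matrix group. Its Lie algebra is $\bigoplus_{j=2}^{k+1}\mathrm{Sym}^j$, with the truncated Poisson bracket. View $R_k=\C^3\times\Gamma_k$ as the space of $k$-jets of area-preserving parametrizations of the planes. The field $Z$ lifts to $R_k$, and the lift commutes with the right action of $\Gamma_k$.

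Taking the image of a fixed line defines a map $R_k\to J_k$ compatible with $Z$. It is a fibration, because $\Gamma_k$ is transitive on jets of smooth curves. The preimage $\mathcal W$ of $\mathcal W_0$ is invariant and has dimension $\dim\mathcal W_0+\dim\Gamma_k-k$. Its right translates cover a dense subset of $R_k$.

For $z\in R_k$, let $h_z(d)$ be the dimension of the space of restrictions to the trajectory through $z$ of the polynomials of degree at most $d$. This is the rank of the matrix $\big((Z^if)(z)\big)$, where $i\ge0$ and $f$ runs over monomials. An upper bound on $h_z(d)$ is therefore a Zariski closed condition. On the translates of $\mathcal W$, the function $h_z$ is bounded by the Hilbert function of $\mathcal W$. The same bound then holds everywhere. So the Zariski closure of \emph{every} trajectory has dimension at most $\dim\mathcal W$.

Over the invariant line $y=p=0$, a trajectory is a fundamental matrix of a linear system over $\C(s)$. Its closure has dimension $1+\dim\Gamma'$, where $\Gamma'\subset\Gamma_k$ is the differential Galois group \cite{PS}. It remains to prove that $\Gamma'=\Gamma_k$.

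The first variational equation is the Airy equation $\xi''=s\xi$, whose Galois group is $\Gamma_1=SL_2$ \cite{PS}. Suppose that $k\ge2$ and that $\Gamma'$ does not map onto $\Gamma_2=SL_2\ltimes\mathrm{Sym}^3$. Since $\mathrm{Sym}^3$ is irreducible, the image of $\Gamma'$ is then isomorphic to $SL_2$. So the second variational equation $\chi''=s\chi+\xi^2$ is solved in the Airy field.

The element $\xi\chi'-\xi'\chi$ is a primitive of $\xi^3$ in that field. Finite-dimensional differential submodules of the field are completely reducible, because $SL_2$ is reductive. Hence $\xi^3$ has a primitive of the form $\sum_{i=0}^3a_i\xi^{3-i}\xi'^{\,i}$ with $a_i\in\C(s)$. For $\xi\ne0$ the elements $\xi,\xi'$ are algebraically independent over $\C(s)$, so
\[
a_0'+sa_1=1,\quad 3a_0+a_1'+2sa_2=0,\quad 2a_1+a_2'+3sa_3=0,\quad a_2+a_3'=0.
\]
Eliminating $a_0,a_1,a_2$ gives
\[
a_3''''-10s\,a_3''-10a_3'+9s^2a_3=-6.
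\]
A rational solution has no finite poles, and a nonzero polynomial makes the left side have degree at least two. So there is no solution, and $\Gamma'$ maps onto $\Gamma_2$.

Finally, $\{\mathrm{Sym}^3,\mathrm{Sym}^j\}=\mathrm{Sym}^{j+1}$ for $j\ge3$. The abelianization of the nilpotent algebra $\bigoplus_{j\ge3}\mathrm{Sym}^j$ is therefore $\mathrm{Sym}^3$, and a subalgebra that maps onto it is the whole algebra. Thus $\Gamma'=\Gamma_k$.
\end{proof}

\begin{prop}\label{prop:noflag}
There is no $(\omega_0+\omega_N)$-flag over a differential extension $F$ of $\C(x,v)$ of finite transcendence degree.
\end{prop}

\begin{proof}
Suppose that there is one. The form $\omega_0+\omega_N$ has rank $10$, so $\cF_6$ meets its kernel. Exchanging the two factors of $V$ if necessary, we find $D=Z_1+cZ_2\in\cF_6$ with $c\in F$. Let $s,y,p$ be the coordinates of the first factor.

The spaces $\cF_k\cap\la\partial_s,\partial_y,\partial_p,Z_2\ra$ contain $D$ and are closed under the bracket. Project them to $\la\partial_s,\partial_y,\partial_p\ra$. For $k=6$ the image is isotropic for $\varpi$, so it has dimension at most two. For $k=12$ it has dimension three, and the dimension grows by at most one at each step. So one of these spaces, say $\cG$, has an image of dimension exactly two.

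Choose $U\in\cG$ with $Us=0$ and $(Uy,Up)\neq0$. Every element of $\cG$ that kills $s$ has its $(y,p)$-components proportional to those of $U$. If $Uy=0$, this fails for $[D,U]$, since then $[D,U]y=-Up\ne0$. So we may assume that $Uy=1$. Put $m_k=U^kp$ for $k\ge0$.

Let $\cG_0$ consist of the elements of $\cG$ that kill $s$ and $y$. They also kill $p$, and $[\cG_0,U]\subset\cG_0$. By induction they kill every $m_k$. Since $[D,U]+m_1U\in\cG_0$, we obtain
\[
Ds=1,\qquad Dy=m_0,\qquad Dm_0=sy+y^2,\qquad Dm_{k+1}=U(Dm_k)-m_1m_{k+1}.
\]
These are the formulas for the prolongation of $Z$ to jets of curves, with $m_k=d^kp/dy^k$. Hence the Zariski closure over $\C$ of the point $(s,y,p,m_1,\dots,m_k)$ is an invariant subvariety of $J_k$. It dominates $\C^3$, and its dimension is at most the transcendence degree of $F$ over $\C$. For large $k$ this contradicts Lemma \ref{lem:wild}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
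Suppose that $\pi\circ E$ is of linear type, and take the flag given by Lemma \ref{lem:flag}. Give $\K=\C(B,x,v)$ the valuation defined by the order of vanishing along $B=\omega_0$. It is small, because the coordinates of $B$ are constants. By Proposition \ref{prop:place}, its residue map extends to a place $r:\cO\to F'$ of the tower, with $F'$ finitely generated over $\C(x,v)$. This place sends $B+\omega_N$ to $\omega_0+\omega_N$.

Since $\cO$ is a valuation ring, $\cF_k\cap\cO^{12}$ is a free direct summand of $\cO^{12}$ of rank $k$. It is closed under the bracket, because $\cO$ is stable under the derivations. The images of these summands under $r$ span an $(\omega_0+\omega_N)$-flag over $F'$. This contradicts Proposition \ref{prop:noflag}.
\end{proof}

\section{Explicit examples}\label{sec:ex}

\subsection{The factorization for $SO(3)$}

Let $\mu\ne0$, and let $\sigma$ be the half-turn about $\mu$. Write $\zeta=r\mu$, and take $\lambda\perp\mu$. The element $y(\eta(t))$ generates a rotation about $\lambda$ through an angle $\phi$ with $e^{2i\phi}=n(t)/n(1/t)$, where
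\[
n(t)=2+2r-(r-1+i|\lambda|)\,t-(r-1-i|\lambda|)\,t^{-1}=C(1-at)(1-\bar a/t),\qquad C>0,\ |a|<1.
\]
So the solution of \eqref{eq:RH} is the rotation about $\lambda$ through the angle $\psi(t)$ given by
\[
e^{i\psi(t)}=\frac{(1-at)(1-\bar a)}{(1-\bar at)(1-a)}.
\]
From $n(1)=4$, $n(-1)=4r$ and $C\operatorname{Im}a=|\lambda|$ we get $\sin\frac12\psi(-1)=|\lambda|/(2\sqrt r)$. This is the tube found in \cite{SS,RT}.

\subsection{The nilpotent group}

For the group and the momentum of Section \ref{sec:nogo}, we have $[\g,\g]\subset\g_\mu$. Case 1 of Proposition \ref{prop:chart} applies with $\mathfrak v=V$ and gives $E(\mu,v)=\exp v$. By Lemma \ref{lem:extend}, this is the restriction of a Hamiltonian tube. By Theorem \ref{thm:nogo}, no such tube is of linear type. The obstruction therefore lies entirely in the dependence on the momentum. In particular, part 1 of Theorem \ref{thm:main} cannot be extended to the whole tube, and the exceptional sets in parts 2 and 3 cannot always be empty.

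\end{document}
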